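\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ID}{\mathbb D}
\newcommand{\IA}{\mathbb A}
\newcommand{\IM}{\mathbb M}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\tint}{\operatorname{int}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cbox}{\mathop{\boxdot}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Homeomorphism groups of non-compact surfaces]{A short proof of the classification of homeomorphism groups of non-compact surfaces with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

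\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Banakh, Mine, Sakai and Yagasaki that the compactly supported homeomorphisms of a non-compact connected surface form, in the Whitney topology, a copy of $\IR^\infty\times l_2$ or of $\IZ\times\IR^\infty\times l_2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the topological type of the group of compactly supported homeomorphisms of a non-compact connected surface. This type was determined by Banakh, Mine, Sakai and Yagasaki \cite{BMSY}. We give a simpler proof of their result in its full generality.

Our {\em surfaces} are $\sigma$-compact $2$-manifolds, which may have boundary and need not be orientable. Each carries a fixed PL structure, and subpolyhedra are closed. The symbol $\approx$ means ``is homeomorphic to''.

The {\em Whitney topology} on the homeomorphism group $\HH(M)$ has one basic open set for each open $U\subset M\times M$, consisting of the homeomorphisms whose graphs lie in $U$. Left and right translations are homeomorphisms of $\HH(M)$, since they act on graphs through homeomorphisms of $M\times M$. For $K\subset M$ we write $\HH(M;K)$ for the subgroup fixing $K$ pointwise, $\HH_0(M;K)$ for its identity component, and $\HH_c(M;K)$ for its subgroup of compactly supported elements. An empty $K$ is dropped from the notation.

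For compact surfaces the answer is classical. We need the following case.

\begin{theorem}[Hamstrom et al.]\label{Ham}
Let $N$ be a compact connected surface and $L\subsetneqq N$ an infinite subpolyhedron. Then $\HH_0(N;L)$ is open in $\HH(N;L)$ and homeomorphic to $l_2$.
\end{theorem}

Here $\HH(N;L)$ is an ANR by \cite{LM} and \cite[Lemma 3.2]{Yag1}. Its identity component is a contractible $l_2$-manifold by \cite{Ham} and \cite[Lemma 2.1, Corollary 1.1]{Yag2}, and so is a copy of $l_2$ by \cite{Hen}.

The non-compact case involves also the direct limit $\IR^\infty$ of the spaces $\IR^n$. It is settled by the next theorem, which we prove in Section~\ref{sH0}.

\begin{theorem}[Banakh--Mine--Sakai--Yagasaki]\label{H0}
Let $M$ be a non-compact connected surface and $K\subsetneqq M$ a subpolyhedron. Then $\HH_0(M;K)$ is an open subgroup of countable index in $\HH_c(M;K)$, and
\begin{enumerate}
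\item $\HH_0(M;K)\approx l_2$ if $M\setminus K$ has compact closure;
\item $\HH_0(M;K)\approx\IR^\infty\times l_2$ if it does not.
\end{enumerate}
\end{theorem}

Thus $\HH_c(M)\approx\M_c(M)\times\HH_0(M)$, where the {\em mapping class group} $\M_c(M)=\HH_c(M)/\HH_0(M)$ is countable and discrete. Its size is given by a second theorem, proved in Section~\ref{sMCG}. Let $\ID$, $\IA$ and $\IM$ be the compact disk, annulus and M\"obius band.

\begin{definition}
A non-compact surface is {\em exceptional} if it can be obtained from $\ID$, $\IA$ or $\IM$ by deleting a non-empty compact subset of one boundary circle.
\end{definition}

\begin{theorem}[Banakh--Mine--Sakai--Yagasaki]\label{MCG}
The following properties of a non-compact connected surface $M$ are equivalent:
\begin{enumerate}
\item $\M_c(M)$ is trivial;
\item every element of $\M_c(M)$ has finite order;
\item $M$ is exceptional.
\end{enumerate}
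\end{theorem}

Together the two theorems give the classification.
$$\begin{array}{|c|c|c|c|}
\hline
M & \M_c(M) & \HH_0(M) & \HH_c(M)\\
\hline
\text{exceptional} & \text{trivial} & \IR^\infty\times l_2 & \IR^\infty\times l_2\\
\text{non-exceptional} & \text{countably infinite} & \IR^\infty\times l_2 & \IZ\times\IR^\infty\times l_2\\
\hline
\end{array}$$

Let us compare our argument with the earlier ones. In \cite{BMSY}, Theorem~\ref{H0} is deduced from the local contractibility of $\HH_c(M;K)$ \cite{BMSY1} and from a criterion of \cite{BMRSY} involving strong $Z$-points. That criterion rests on the characterization of LF-spaces by Banakh and Repov\v s \cite{BR3}. The $Z$-points can be avoided by using \cite[Theorems 1.4 and 1.8]{BMRSY}, which identify certain groups with small box products of coset spaces. This route, the closest to ours, still has three parts: a proof that the group carries the ``strong topology'', the theory of uniform direct limits \cite{BR1,BR2,BR3}, and a proof that the coset spaces are Hilbert manifolds.

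We keep the small box product and use none of these results. The first two parts are replaced by the triangle inequality, which shows directly that a multiplication map is a homeomorphism (Theorem~\ref{box}). The downward induction in that proof is a metric version of the one in \cite[Lemma 5]{BMSY}. The third part disappears: we enlarge the support by a separate disk at every other step, and then consecutive factors pair off into copies of $l_2$. Besides Theorem~\ref{Ham}, the only specialized results quoted are Yagasaki's extension theorem for compact surfaces and the identification of the model space by Mankiewicz. The earlier proofs need these too. For Theorem~\ref{MCG}, the five configurations of \cite{BMSY} and the subsequent case analysis give way to one alternative: $\pi_1(M)$ is abelian or it is not.

\section{Recognizing small box products of homeomorphisms}\label{sBox}

The {\em small box product} $\cbox_{n\in\IN}X_n$ of pointed spaces consists of the sequences $(x_n)$ in which all but finitely many terms are the base points. Its topology is generated by the traces of products of open sets. In particular, $\cbox_{n\in\IN}l_2$ is the locally convex direct sum of countably many Hilbert spaces. Its topological type is known from \cite{Man} (see also \cite[\S1]{BMSY1}).

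\begin{theorem}[Mankiewicz]\label{Man}
$\cbox_{n\in\IN}l_2\approx\IR^\infty\times l_2$.
\end{theorem}

Let $M$ be a surface with a bounded compatible metric $d$. For $h\in\HH(M)$ and $A\subset M$ put
$$\|h\|_A=\sup_{x\in A}d(h(x),x),\qquad \|h\|=\|h\|_M,$$
with $\sup\emptyset=0$. Clearly
\begin{equation}\label{tri}
\|fg\|_A\le\|f\|+\|g\|_A,\qquad \|f^{-1}\|=\|f\|.
\end{equation}
Call a closed set $A\subset M$ {\em cocompact} if $\cl(M\setminus A)$ is compact. In that case the Whitney topology on $\HH(M;A)$ is the topology of uniform convergence, and $\HH(M;A)$ is a separable metrizable topological group.

\begin{definition}
Let $A\subset B$ be cocompact. A set $S\subset\HH_0(M;A)$ with base point $\id\in S$ is a {\em transversal} for $(A,B)$ if
\begin{itemize}
\item[(a)] the map $S\times\HH_0(M;B)\to\HH_0(M;A)$, $(s,g)\mapsto sg$, is a homeomorphism;
\item[(b)] for each $\e>0$ there is $\delta>0$ such that every $h\in\HH(M;A)$ with $\|h\|_B<\delta$ agrees on $B$ with some $s\in S$ satisfying $\|s\|<\e$.
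\end{itemize}
\end{definition}

A {\em tower} over a closed set $K$ is a sequence of cocompact sets
$$M=K_0\supset K_1\supset K_2\supset\dots\supset K$$
such that each compact set meets only finitely many of the sets $K_n\setminus K$. Then $K=\bigcap_nK_n$ and $\HH_c(M;K)=\bigcup_n\HH(M;K_n)$. We fix a tower and put $G_n=\HH_0(M;K_n)$, so that $G_0=\{\id\}$.

\begin{lemma}\label{base}
As $\delta=(\delta_n)_{n\in\IN}$ runs over the sequences of positive numbers, the sets
$$W(\delta)=\{h\in\HH_c(M;K):\|h\|_{K_{n-1}}<\delta_n\text{ for all }n\in\IN\}$$
form a neighborhood base at $\id$ in $\HH_c(M;K)$.
\end{lemma}

\begin{proof}
The closed sets $\{(x,y):x\in\cl(K_{n-1}\setminus K),\ d(x,y)\ge\delta_n/2\}$ form a locally finite family and miss the diagonal. An element of $\HH_c(M;K)$ whose graph avoids them lies in $W(\delta)$. Hence $W(\delta)$ is a neighborhood of $\id$.

Conversely, let $U$ be an open set containing the diagonal. By compactness there is $\delta_n>0$ such that $(x,y)\in U$ whenever $x\in\cl(M\setminus K_n)$ and $d(x,y)<\delta_n$. Each $x\notin K$ lies in some $K_{n-1}\setminus K_n$, so the graph of every $h\in W(\delta)$ lies in $U$.
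\end{proof}

The next fact is from \cite[Proposition 3.3]{BMSY1}. We include a proof.

\begin{lemma}\label{cpt}
$\HH_0(M;K)\subset\HH_c(M;K)$.
\end{lemma}

\begin{proof}
If $h$ has non-compact support, choose points $x_i$ leaving every compact set with $r_i=d(h(x_i),x_i)>0$. Let $T$ be the set of $f\in\HH(M)$ with $d(f(x_i),x_i)/r_i\to0$. Any $f\in\HH(M)$ has the neighborhood $\{g:d(g(x_i),f(x_i))<r_i/i\text{ for all }i\}$, which lies in $T$ or in its complement. So $T$ is open and closed, and it contains $\id$ but not $h$.
\end{proof}

\begin{theorem}\label{box}
Suppose that $S_n$ is a transversal for $(K_n,K_{n-1})$ for every $n\in\IN$. Then $\HH_0(M;K)=\bigcup_nG_n$, this group is open in $\HH_c(M;K)$, and
$$\mu:\cbox_{n\in\IN}S_n\to\HH_0(M;K),\qquad \mu(s)=\cdots s_3s_2s_1,$$
is a homeomorphism.
\end{theorem}

\begin{proof}
By (a) and induction, $\mu$ maps $S_1\times\dots\times S_m$ homeomorphically onto $G_m$. So $\mu$ is a bijection onto $G=\bigcup_nG_n$. We show that it is continuous and open as a map into $\HH_c(M;K)$.

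It suffices to check this at the base point. Indeed, given $g\in G_m$, identify $\cbox_nS_n$ with $G_m\times\cbox_{n>m}S_n$. The homeomorphism $(a,t)\mapsto(ag,t)$ takes the base point to $\mu^{-1}(g)$, and $\mu$ converts it into right translation by $g$. The base point has the basic neighborhoods
$$V(\e)=\{s:\|s_n\|<\e_n\text{ for all }n\in\IN\},\qquad \e_n>0.$$

{\em Continuity.} Since $s_{n-1}\cdots s_1$ fixes $K_{n-1}$ pointwise, \eqref{tri} gives
$$\|\mu(s)\|_{K_{n-1}}\le\sum_{j\ge n}\|s_j\|.$$
Hence $\mu(V(\e))\subset W(\delta)$ for $\e_j=2^{-j}\min\{\delta_1,\dots,\delta_j\}$.

{\em Openness.} Let $\e$ be given. For $n=1,2,\dots$ in turn, decrease $\e_n$ so that $\e_n\le2^{-n}\delta_k$ for all $k<n$, and then choose $\delta_n$ so that (b) holds for $S_n$ with the constants $\e_n$ and $2\delta_n$. Then $\sum_{j>n}\e_j\le\delta_n$ for all $n$. We claim that $W(\delta)\subset\mu(V(\e))$.

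Let $h\in W(\delta)$, and choose $m$ with $h\in\HH(M;K_m)$. By downward induction we find $s_j\in S_j$ with $\|s_j\|<\e_j$ such that
$$h_n:=s_{n+1}^{-1}\cdots s_m^{-1}h\in\HH(M;K_n)\qquad(m\ge n\ge0).$$
We start from $h_m=h$. If $h_n$ has been found and $n\ge1$, then by \eqref{tri}
$$\|h_n\|_{K_{n-1}}\le\sum_{j>n}\e_j+\|h\|_{K_{n-1}}<2\delta_n.$$
So $h_n$ agrees on $K_{n-1}$ with some $s_n\in S_n$ satisfying $\|s_n\|<\e_n$, and $h_{n-1}=s_n^{-1}h_n$ fixes $K_{n-1}$ pointwise. At the end $h_0\in\HH(M;M)$ is the identity, so $h=s_m\cdots s_1\in\mu(V(\e))$.

Thus $G$ is an open subgroup of $\HH_c(M;K)$, hence also a closed one. It is connected, being an increasing union of connected groups. By Lemma~\ref{cpt} it equals $\HH_0(M;K)$. (This last step is as in \cite[Proposition 2]{BY}.)
\end{proof}

\section{Proof of Theorem~\ref{H0}}\label{sH0}

From now on $M$ is non-compact and connected. We write $\tint$ and $\bd$ for interior and frontier in $M$, and $\Int$ and $\partial$ for the interior and boundary of a manifold. A {\em subsurface} is a subpolyhedron which is a surface and whose frontier is a proper $1$-submanifold of $M$. Taking regular neighborhoods, we see that every compact set lies in $\tint N$ for some compact connected subsurface $N$.

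\begin{lemma}\label{l2}
If $A\subsetneqq M$ is a cocompact subpolyhedron, then $\HH_0(M;A)$ is open in $\HH(M;A)$ and homeomorphic to $l_2$.
\end{lemma}

\begin{proof}
Take a compact connected subsurface $N$ with $\cl(M\setminus A)\subset\tint N$. Restriction identifies $\HH(M;A)$ with $\HH(N;N\cap A)$. The set $N\cap A$ contains the non-empty $1$-manifold $\bd N$, so Theorem~\ref{Ham} applies.
\end{proof}

This proves Theorem~\ref{H0} in case (1), the index being countable by separability. For case (2) we need transversals, and these come from \cite[Lemma 3.1]{Yag1}. An embedding $f$ of a subset $L\subset N$ into $N$ is {\em proper} if $f^{-1}(\partial N)=L\cap\partial N$.

\begin{theorem}[Yagasaki]\label{Yag}
Let $L$ be a subpolyhedron of a compact surface $N$. In the space of proper embeddings $L\to N$ with the uniform topology, the inclusion $i$ has a neighborhood $\U$ admitting a continuous map $\varphi:\U\to\HH(N)$ such that $\varphi(i)=\id$ and $\varphi(f)|_L=f$ for all $f\in\U$.
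\end{theorem}

\begin{lemma}\label{trans}
Every pair $A\subset B$ of cocompact subpolyhedra of $M$ has a transversal.
\end{lemma}

\begin{proof}
Put $G=\HH_0(M;A)$ and $F=\HH_0(M;B)$. Then $F$ is a closed subgroup of $G$, the coset space $G/F$ is separable and metrizable, and the projection $q:G\to G/F$ is open.

Choose a compact subsurface $N$ with $\cl(M\setminus A)\subset\tint N$, and apply Theorem~\ref{Yag} to $L=N\cap B$. For $h\in\HH(M;A)$ with $\|h\|_B$ small, let $e(h)\in\HH(M;A)$ be $\varphi(h|_L)$ extended by the identity. Then $e(h)$ depends only on $h|_B$, and does so continuously. Moreover,
\begin{equation}\label{ext}
e(h)|_B=h|_B,\qquad e(h)\to\id\ \text{ as }\ \|h\|_B\to0.
\end{equation}
Since $F$ is open in $\HH(M;B)$, we have $g^{-1}e(g)\in F$ for all $g$ in an open neighborhood $O$ of $\id$ in $G$. Hence $gF\mapsto e(g)$, $g\in O$, is a well-defined continuous section of $q$ over the open set $q(O)$.

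We pass to a global section in the standard way (cf.\ \cite[\S12.2]{St}). Translation gives sections near every point. So $G/F$ has a locally finite closed cover $(Y_i)_{i\in\IN}$ with a continuous section $\sigma_i$ over each $Y_i$. Suppose that a continuous section $\sigma$ is defined over $Y=\bigcup_{j<i}Y_j$. On $Y\cap Y_i$ we have $\sigma=\sigma_i\cdot u$ for a continuous map $u$ into $F$. Since $F$ is a point or a copy of $l_2$, Dugundji's extension theorem extends $u$ over $Y_i$, and then $\sigma_i\cdot u$ extends $\sigma$ over $Y\cup Y_i$. By local finiteness this induction produces a continuous section $\sigma:G/F\to G$. Multiplying on the right by an element of $F$, we arrange that $\sigma(q(\id))=\id$.

Let $S=\sigma(G/F)$. Condition (a) holds, with inverse map $g\mapsto(\sigma q(g),\,\sigma q(g)^{-1}g)$. For (b), let $h\in\HH(M;A)$ with $\|h\|_B$ small. Then $e(h)\in G$ by \eqref{ext} and Lemma~\ref{l2}. The element $s=\sigma q(e(h))\in S$ lies in $e(h)F$, so it agrees with $h$ on $B$. It tends to $\id$ as $\|h\|_B\to0$.
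\end{proof}

\begin{proof}[Proof of Theorem~\ref{H0} in case {\rm(2)}]
Choose compact subsurfaces $M_n$, $n\in\IN$, whose interiors increase to $M$, and put $K_0=M$. Suppose that a cocompact subpolyhedron $K_{2n-2}\supset K$ has been defined. Since $\cl(M\setminus K)$ is not compact, there is a PL disk $D_n\subset\Int M$ disjoint from $K\cup\cl(M\setminus K_{2n-2})$. Put
$$K_{2n-1}=K_{2n-2}\setminus\Int D_n,\qquad K_{2n}=K\cup(K_{2n-1}\setminus\tint M_n).$$
This defines a tower of subpolyhedra over $K$. Let $G_n=\HH_0(M;K_n)$, and let $S_n$ be a transversal for $(K_n,K_{n-1})$. By Theorem~\ref{box}, $\HH_0(M;K)$ is open in $\HH_c(M;K)$ and homeomorphic to $\cbox_nS_n$. Its index is countable, because each separable group $\HH(M;K_n)$ meets only countably many of the open cosets.

An element of $\HH(M;K_{2n-1})$ fixes $\partial D_n$ and all nearby points outside $D_n$, so it preserves $D_n$. Therefore $G_{2n-1}$ is the direct product of $\HH_0(M;M\setminus\Int D_n)$ and $G_{2n-2}$. By (a) and Lemma~\ref{l2},
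$$S_{2n-1}\approx G_{2n-1}/G_{2n-2}\approx\HH_0(M;M\setminus\Int D_n)\approx l_2\approx G_{2n-1}.$$
Using (a) and Lemma~\ref{l2} once more, we obtain
$$S_{2n}\times S_{2n-1}\approx S_{2n}\times G_{2n-1}\approx G_{2n}\approx l_2.$$
After a translation of $l_2$, this homeomorphism sends the base point to $0$. Grouping the factors in pairs and applying Theorem~\ref{Man}, we conclude that
$$\HH_0(M;K)\approx\cbox_n(S_{2n}\times S_{2n-1})\approx\cbox_nl_2\approx\IR^\infty\times l_2.\qedhere$$
\end{proof}

\section{Compactly supported mapping classes}\label{sMCG}

We now prove Theorem~\ref{MCG}. The previous section shows that $\HH_0(M)$ is the union of the path-connected groups $G_n$. Hence:
\begin{itemize}
\item[$(*)$] $h\in\HH_0(M)$ if and only if $h$ is joined to $\id$ by an isotopy that is the identity outside a compact set.
\end{itemize}
The implication $(1)\Ra(2)$ is obvious. For $(3)\Ra(1)$ we follow \cite{BMSY}.

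\begin{lemma}
An exceptional surface $M$ has $\HH_c(M)=\HH_0(M)$.
\end{lemma}

\begin{proof}
Let $M=X\setminus Z$, where $X\in\{\ID,\IA,\IM\}$ and $Z$ is a non-empty compact subset of a boundary circle $C$. Let $h\in\HH_c(M)$. Take a collar $C\times[0,1]$ of $C=C\times\{0\}$ in $X$. Choose a continuous $\lambda:C\to[0,1)$, positive on $Z$, such that $V=\{(x,t):t<\lambda(x)\}$ misses the support of $h$. Then $N=X\setminus V$ is a copy of $X$ inside $M$. Its frontier lies in the boundary circle $C'$ formed by the graph of $\lambda$, and contains an arc. By $(*)$ it suffices to isotope $h|_N$ to the identity rel $\bd N$.

Since $h$ fixes $\bd N$ pointwise, $h|_{C'}$ lifts to an increasing homeomorphism of $\IR$ fixing the preimage of $\bd N$. Linear interpolation gives an isotopy from $h|_{C'}$ to the identity rel $\bd N$. Extending it over a collar, we may assume that $h$ fixes $C'$ pointwise.

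Such a homeomorphism of $N$ is isotopic to the identity rel $C'$. For the disk this is the Alexander trick, and for the M\"obius band it is \cite[Theorem 3.4]{Ep}. For the annulus, first make $h$ the identity on the other boundary circle too. It is then isotopic rel $\partial N$ to a power of the Dehn twist \cite[Proposition 2.4]{FM}, which is undone by rotating the other circle.
\end{proof}

The implication $(2)\Ra(3)$ follows from two lemmas. We use the classical facts that the fundamental group of a non-compact connected surface is free, and that a null-homotopic simple closed curve in a surface bounds a disk \cite[Theorem 1.7]{Ep}. The use of centralizers in the first lemma is close to that in \cite[Lemmas 3.2 and 3.3]{Yag2}.

\begin{lemma}\label{twist}
If $\pi_1(M)$ is not abelian, then $\M_c(M)$ has an element of infinite order.
\end{lemma}

\begin{proof}
Choose a compact connected subsurface $N\subset\Int M$ such that the image of $\pi_1(N)$ in $\pi_1(M)$ is not abelian. The surface $\cl(M\setminus N)$ has finitely many components, so one of them, say $Q$, is non-compact. Take a circle $C\subset Q\cap N$ and a point $x\in C$. Let $c\in\pi_1(M,x)$ be the class of $C$, and let $\Pi\subset\pi_1(M,x)$ be the image of $\pi_1(N,x)$. A disk bounded by $C$ would contain $N$ or $Q$, and both are impossible. Hence $c\ne1$.

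Let $\tau$ be the Dehn twist supported in a collar of $C$ in $N$. With a suitable orientation of $C$, it acts on $\Pi$ as conjugation by $c$. Suppose that $\tau^n\in\HH_0(M)$. By $(*)$, some isotopy from $\tau^n$ to $\id$ fixes a point $y\in Q$, so $\tau^n$ acts trivially on $\pi_1(M,y)$. Since $\tau$ fixes a path from $x$ to $y$ in $Q$, the map $\tau^n$ also acts trivially on $\pi_1(M,x)$. Thus $c^n$ centralizes the non-abelian group $\Pi$. In a free group non-trivial elements have infinite order and cyclic centralizers. Hence $c^n=1$ and $n=0$.
\end{proof}

The second lemma is a known piece of surface topology (cf.\ \cite[Lemma 4.1]{Yag2}). We give a proof that treats all cases at once.

\begin{lemma}\label{cyclic}
If $\pi_1(M)$ is abelian, then $M\approx X\setminus Z$ for some $X\in\{\ID,\IA,\IM\}$ and some non-empty compact set $Z\subset\partial X$.
\end{lemma}

\begin{proof}
We use homology with coefficients in $\IZ_2$. The group $\pi_1(M)$ is both free and abelian, so $\dim H_1(M)\le1$. Exhaust $M$ by compact connected subsurfaces $M_n\subset\tint M_{n+1}$, $n\ge0$, such that $H_1(M_0)\to H_1(M)$ is onto. By absorbing compact complementary components at each step, we arrange that all components of $\cl(M\setminus M_n)$ are non-compact.

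A simplicial $2$-cycle of $(M,M_n)$ containing one triangle of such a component must contain all its infinitely many triangles. Hence $H_2(M,M_n)=0$, and $H_1(M_n)\to H_1(M)$ is an isomorphism. Since each $M_n$ is connected and has non-empty boundary, it follows that $X=M_0$ is a disk, an annulus or a M\"obius band, and that $H_*(M_{n+1},M_n)=0$.

Let $P$ be a component of $\cl(M_{n+1}\setminus M_n)$, and let $J=P\cap M_n\subset\partial P$. By excision $H_*(P,J)=0$, so $J$ is a single arc or circle. If $J$ is an arc, then $P$ is a disk. If $J$ is a circle, then $P$ is an annulus, because the boundary of a M\"obius band is null-homologous mod $2$. In both cases $(P,J)\approx(J\times[0,1],J\times\{0\})$. Thus $M_{n+1}$ is $M_n$ with an external collar attached along $\bd M_n$. Consequently, for any collar $E_n$ of $\bd M_n$ in $M_n$, there is a homeomorphism $p_n:M_{n+1}\to M_n$ which is the identity on $M_n\setminus E_n$.

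Define homeomorphisms $f_n:M_n\to X$ by $f_0=\id$ and $f_{n+1}=f_np_n$. Here we take $E_n$ so thin that it misses $M_{n-1}$ (with $M_{-1}=\emptyset$) and $f_n(E_n)$ lies within distance $2^{-n}$ of $\partial X$. For $k>n$ all maps $f_k$ agree on $M_n$. So they define an injection $f:M\to X$ with $f=f_{n+1}$ on $M_n$. It is continuous and open, since it is so on each $\tint M_n$. If $d(y,\partial X)>2^{-n}$, then $x=f_n^{-1}(y)\notin E_n$, and $f(x)=f_{n+1}(x)=y$. Therefore $Z=X\setminus f(M)$ is a compact subset of $\partial X$. It is non-empty because $M$ is not compact.
\end{proof}

\begin{proof}[Proof of $(2)\Ra(3)$]
Suppose that every element of $\M_c(M)$ has finite order. By Lemmas~\ref{twist} and~\ref{cyclic} we may assume that $M=X\setminus Z$ as above. Then $M$ is exceptional unless $X=\IA$ and $Z$ meets both boundary circles.

In this remaining case, let $\gamma$ be an arc in $\IA$ joining points of $Z$ on different circles, and let $\tau$ be a Dehn twist about the core, supported in $\Int\IA$. If $\tau^n\in\HH_0(M)$, the isotopy given by $(*)$ extends by the identity over $Z$. So $\tau^n\gamma$ is homotopic to $\gamma$ in $\IA$ rel end points. These two paths differ by $n$ turns around the annulus, whence $n=0$. Thus $\tau$ has infinite order in $\M_c(M)$, a contradiction.
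\end{proof}

\end{document}
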